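# A reconstruction theorem for noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** For almost every $\theta$ we classify all real spectral triples of spinor rank on the smooth noncommutative $n$-torus, with no symmetry hypothesis. Every Dirac operator is a flat Dirac operator plus a smooth potential. There are $2^{n-1}(2^n+1)$ spin structures, together with one further family when $4\mid n$. In dimension two the theorem holds exactly for Diophantine $\theta$, and there are ten spin structures. This also corrects the count $2^n$ previously obtained under an equivariance hypothesis. The main ingredient is a differentiable rigidity theorem for bimodules of finite index.

## 1. Introduction

### Previous work

On a compact spin manifold, the spectral triples of spinor rank satisfying Connes' axioms are described by a spin structure, a Riemannian metric and a potential [C1; GVF, Ch. 11; C2]. The corresponding problem for a noncommutative algebra, raised in the introduction of [V], is to find all its real spectral triples.

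For noncommutative tori, the best known results assume a torus action on the Hilbert space that commutes with the Dirac operator. Paschke and Sitarz [PS] treated this case for $n=2$, and Venselaar [V] for all $n$. They found $2^n$ spin structures. Ćaćić's reconstruction theorem for toric noncommutative manifolds [Ća] also assumes equivariance. On a torus this hypothesis makes $D$ a Fourier multiplier from the outset. The curved noncommutative tori of [CM2, DS] lie outside the axioms, since they twist the commutators or give up the real structure.

We remove the equivariance hypothesis. To my knowledge, no classification without it was known for any simple noncommutative torus.

### Setting

Let $n\ge2$ and let $\theta$ be a real skew-symmetric $n\times n$ matrix. Write $e(t)=e^{2\pi it}$, and let $\|t\|_{\mathbb T}$ be the Euclidean distance from $t$ to the integer lattice. The algebra $\mathcal A$ consists of the rapidly decreasing series $a=\sum_{x\in\mathbb Z^n}a_xU_x$, where
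$$U_xU_y=e(\tfrac12x\cdot\theta y)\,U_{x+y},\qquad U_x^*=U_{-x}.$$
Put $\delta_jU_x=x_jU_x$ and $\beta_tU_x=e(t\cdot x)U_x$.

We always assume that $\theta$ is *nondegenerate*: $\theta y\notin\mathbb Z^n$ for $0\ne y\in\mathbb Z^n$. Then $\mathcal A$ is simple, has centre $\mathbb C$, and is closed under holomorphic functional calculus. Its only tracial state is $\tau(a)=a_0$, and its weak closure $M$ on $L^2=L^2(\mathcal A,\tau)$ is a $\mathrm{II}_1$ factor.

A **geometry** on $\mathcal A$ consists of a unital $*$-representation on a Hilbert space $H\neq0$, a self-adjoint operator $D$ and an antiunitary $J$. For even $n$ it also includes a self-adjoint unitary $\Gamma$ that commutes with $\mathcal A$ and anticommutes with $D$. We impose four of the axioms of [C1].

1. *Dimension.* $D$ has compact resolvent and $O(R^n)$ eigenvalues in $[-R,R]$.
2. *Regularity.* Each $a\in\mathcal A$ preserves $\operatorname{Dom}D$. The operators $a$ and $[D,a]$ are bounded and lie in the domain of every power of $[|D|,\cdot\,]$.
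3. *Reality and first order.* $J^2=\varepsilon$, $JD=\varepsilon'DJ$ and $J\Gamma=\varepsilon''\Gamma J$, with the usual signs for $n$ mod $8$. With $b^o=Jb^*J^{-1}$, we have $[a,b^o]=[[D,a],b^o]=0$.
4. *Finiteness.* For some projection $p\in M_d(\mathcal A)$ there is a left $\mathcal A$-linear unitary $H\to(L^2)^dp$ carrying $\mathcal E=\bigcap_k\operatorname{Dom}D^k$ onto $\mathcal A^dp$.

Condition 4 is Connes' axiom of finiteness and absolute continuity, because the Dixmier trace in that axiom restricts to a multiple of $\tau$. We do not assume orientability or Poincaré duality.

The **rank** of the geometry is $(\tau\otimes\operatorname{Tr})(p)=\dim_MH$. Unitary equivalences are required to intertwine the representations of $\mathcal A$. The **spin structure** of a geometry is the unitary equivalence class of the representation together with $J$. Put $s=2^{\lfloor n/2\rfloor}$.

### Results

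**Theorem A.** *For every nondegenerate $\theta$ and every geometry, the algebra $P=(\mathcal A\cup\mathcal A^o)'$ is finite-dimensional. There is a linear map $\gamma:\mathbb R^n\to P$, with self-adjoint values, such that*
$$R^{-1}U_x^*DU_x\longrightarrow\gamma(\xi)\qquad(R\to\infty,\ x/R\to\xi)$$
*pointwise on $\operatorname{Dom}D$. Moreover*
$$\gamma(\xi)^2=\sum_iQ_i(\xi)z_i,$$
*where the $Q_i$ are positive definite quadratic forms and the $z_i\in P$ are projections with sum $1$ that commute with $\gamma$. The rank is at least $s$. If it equals $s$, then $P\cong M_s(\mathbb C)$ and there is a single form $Q$.*

On a commutative torus this limit is the principal symbol of $D$, and its square can be any Riemannian metric. Here it must have constant coefficients.

As in the commutative case, the axioms allow auxiliary bundles, and spinors are singled out by requiring rank $s$ [C2, Theorem 11.5]. We now list the geometries of that rank.

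Choose a positive definite form $Q$ and a linear map $\gamma$ from $\mathbb R^n$ to the self-adjoint operators on $S=\mathbb C^s$, with $\gamma(\xi)^2=Q(\xi)$. For even $n$, choose one of the two gradings $\Gamma$ anticommuting with $\gamma$. Let $\mathcal C$ be a charge conjugation, that is, an antiunitary with $\mathcal C\gamma(\xi)\mathcal C^{-1}=-\varepsilon'\gamma(\xi)$. It is unique up to a phase, and satisfies $\mathcal C^2=\varepsilon$ and $\mathcal C\Gamma=\varepsilon''\Gamma\mathcal C$ [GVF, Ch. 9]. Let $\mathcal A$ act on $H=L^2\otimes S$ by left multiplication.

**Type I.** For a label $(m,l)\in\mathbb Z^n\times\mathbb Z^n$ with $l\cdot m$ even, put
$$D_0=\gamma(\delta-m/2),\qquad J(U_x\otimes v)=(-1)^{l\cdot x}\,U_{m-x}\otimes\mathcal Cv.$$

**Type II** (only when $4\mid n$). For a label $t\in\mathbb R^n$, put
$$D_0=\gamma(\delta),\qquad J(U_x\otimes v)=e(-t\cdot x)\,U_x\otimes\mathcal C\Gamma v.$$

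A **model** consists of one of these together with
$$D=D_0+\Phi+\varepsilon'J\Phi J^{-1},$$
where $\Phi\in\mathcal A\otimes\operatorname{End}S$ is self-adjoint, and odd if $n$ is even.

We use the following conditions on $\theta$. Let
$$\rho(T)=\min\{|y|:\ 0\ne y\in\mathbb Z^n,\ \|\theta y\|_{\mathbb T}\le2/T\}.$$

- $\theta$ is *Diophantine* if $\|\theta y\|_{\mathbb T}\ge c|y|^{-\nu}$ for some $c,\nu>0$ and all $0\neq y\in\mathbb Z^n$.
- $\theta$ is *recurrent* if, for some $c>0$, there are arbitrarily large $T_*$ such that
$$\rho(T)\ge c\,T\,(T_*/T)^{1/15}\quad\text{for all }T\ge T_*.\tag{1}$$
 This implies that $\theta$ is Diophantine.
- $\theta$ is *totally irrational* if the Pfaffians of its $2^{n-1}$ principal submatrices of even size, including the empty Pfaffian $1$, are rationally independent.
- $\theta$ is **generic** if it is totally irrational and is Diophantine (for $n=2$) or recurrent (for $n\ge3$).

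Almost every $\theta$ is generic (Lemma 3).

**Theorem B.** *Let $\theta$ be generic.*

*(a) Every geometry of rank $s$ is unitarily equivalent to a model. Conversely, every model is a geometry of rank $s$ and also satisfies orientability and Poincaré duality.*

*(b) Two models have the same spin structure if and only if they have the same type and their labels are congruent: modulo $2$ in type I, and modulo $\mathbb Z^n+\theta\mathbb Z^n$ in type II. In particular there are $2^{n-1}(2^n+1)$ spin structures of type I.*

*(c) The unitary equivalences between two models with the same label are the unitaries $1\otimes w$ that intertwine $\gamma$, $\mathcal C$, $\Gamma$ and the potentials $D-D_0$.*

*(d) For $n\ge3$, every $*$-automorphism of $\mathcal A$ fixes each spin structure of type I. The spin structures of type II form one orbit. For $n=2$, the ten spin structures form orbits of sizes $1,3,3,3$.*

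Part (d) answers, for generic $\theta$, the question about outer automorphisms left open in [V].

**Corollary.** *Let $n=2$ and let $\theta_{12}$ be irrational. Then $\theta$ is Diophantine if and only if every geometry of rank $2$ is unitarily equivalent to an inner fluctuation of one of the flat operators $D_0$ of type I.*

The spin structures in [PS, V] are those of type I with $l=0$. The models of type I with $l\ne0$ and $\Phi=0$ are also irreducible and equivariant, since $\delta_j-m_j/2$ commutes with $D_0$ and anticommutes with $J$. They were overlooked at the same point in both papers. The first order condition and compactness of the resolvent force a certain character of $\mathbb Z^n$ to have square $1$, and that character was taken to be trivial ([PS, §2.2]; [V, Lemma 4]). For commutative algebras, the additional axiom $b^o=b$ excludes both $l\not\equiv0$ and type II.

The Clifford matrices of Theorem A are ergodic limits, so a priori they are only measurable. The main difficulty is to prove that they are smooth.

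Let $H$ be a Hilbert space with commuting unital left and right $*$-actions of $\mathcal A$, and let $\mathcal E\subset H$ be a sub-bimodule. Call $(H,\mathcal E)$ *free of rank $r$ on the left* if a left-linear unitary $H\to(L^2)^r$ carries $\mathcal E$ onto $\mathcal A^r$. Define freeness on the right in the same way.

**Theorem C (differentiable rigidity).** *Let $\theta$ be recurrent, and let $(H,\mathcal E)$ be free of rank $r$ on both sides. Suppose that the algebra $P$ of bounded bimodule endomorphisms of $H$ is isomorphic to $M_r(\mathbb C)$. Then $P\mathcal E\subset\mathcal E$.*

This is an analogue of the differentiable rigidity theorems of Krikorian [Kr] and Karaliolios [Ka] for quasi-periodic cocycles, and (1) is modelled on the recurrent Diophantine condition of that subject [AK]. Our proof uses a dimension count coming from the Jones index in place of a KAM scheme.

For $n\ge3$ we do not decide whether recurrence can be weakened to the Diophantine condition. For geometries of rank greater than $s$ we prove only Theorem A.

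## 2. Preliminaries

Let $\sigma$ be a trace-preserving action of $\mathbb Z^n$ on a finite von Neumann algebra $N$, with fixed algebra $P$ and trace-preserving expectation $E_P$. For a rapidly decreasing $\mu:\mathbb Z^n\to\mathbb R$ with sum $1$, put $\mu*f=\sum_y\mu(y)\sigma_yf$. By the mean ergodic theorem, the averages of $f$ over large cubes converge to $E_Pf$ in $\|\cdot\|_2$.

A *cocycle* is a map $c:\mathbb Z^n\to N$ with $c(x+y)=c(x)+\sigma_xc(y)$. It satisfies $\|c(x)\|\le|x|_1\max_j\|c(e_j)\|$, and likewise for $\|\cdot\|_2$.

**Lemma 1.** *In either the operator norm or the $2$-norm,*
$$\|c(x)\|\le|x|_1\max_j\|\mu*c(e_j)\|+2\sum_y|\mu(y)|\,\|c(y)\|.\tag{2}$$
*The map $E_Pc$ is additive, and $\|c(x)-E_Pc(x)\|_2=o(|x|)$.*

*Proof.* We have $c(x)=\sigma_yc(x)+c(y)-\sigma_xc(y)$. Sum against $\mu$ and use that $\mu*c$ is a cocycle. This gives (2). Additivity follows from $E_P\sigma_x=E_P$. For the last assertion, apply (2) to $c-E_Pc$ with $\mu$ uniform on a large cube. ∎

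The next lemma is due to Bratteli, Elliott and Jorgensen [BEJ].

**Lemma 2.** *Let $\theta$ be Diophantine and $\sigma_xa=U_x^*aU_x$. Every cocycle with values in $\mathcal A$ has the form $c(x)=\tau(c(x))+\sigma_xh-h$, for a unique $h\in\mathcal A$ with $\tau(h)=0$. If $c$ has self-adjoint values, then $h=h^*$.*

*Proof.* The cocycle identity gives, for the Fourier coefficients,
$$(e(-x'\cdot\theta y)-1)\,c(x)_y=(e(-x\cdot\theta y)-1)\,c(x')_y.$$
For $y\ne0$ put $h_y=c(e_j)_y/(e(-e_j\cdot\theta y)-1)$, choosing $j$ to maximize the modulus of the denominator. These coefficients decrease rapidly and solve the equation. Uniqueness follows from nondegeneracy, and implies the last assertion. ∎

**Lemma 3.** *Almost every $\theta$ is totally irrational and recurrent.*

*Proof.* Total irrationality fails only on countably many zero sets of nonzero polynomials. For recurrence, take the entries $\theta_{ij}$, $i<j$, uniformly in $\mathbb R/\mathbb Z$. We claim that for $0<\eta<1/2$,
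$$\operatorname{Prob}\{\rho(T)\le\eta T\}\le C\eta.\tag{3}$$
For $n=2$, the event implies $\|q\theta_{12}\|_{\mathbb T}\le2/T$ for some integer $1\le q\le\eta T$, which gives (3).

For $n\ge3$, fix $y=dy'$ with $y'$ primitive, $d\geq1$ and $|y|\le\eta T$. The point $\theta y$ is uniformly distributed in the torus $y^\perp/(y^\perp\cap\mathbb Z^n)$, which has volume $|y'|$. If $|\theta y-z|\le2/T$ with $z\in\mathbb Z^n$, then $|y\cdot z|\le2\eta<1$, so $z\in y^\perp$. Hence $\|\theta y\|_{\mathbb T}\le2/T$ has probability at most $CT^{1-n}/|y'|$. Summing over $y'$ and $d$ gives at most $C\sum_d(\eta/d)^{n-1}\le C'\eta$.

Now fix $T_*$ and a small $c>0$. Apply (3) with $T=2^iT_*$ and $\eta=2c\,2^{-i/15}$ for all $i\ge0$. Since $\rho$ is nondecreasing, (1) holds with probability at least $1-Cc$. By Fatou's lemma, it holds for infinitely many integers $T_*$ with probability at least $1-Cc$. Let $c\to0$. ∎

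**Lemma 4.** *If $\theta$ is totally irrational and a projection $p\in M_d(\mathcal A)$ has integer trace $r$, then $((L^2)^dp,\mathcal A^dp)$ is free of rank $r$. The same holds for right modules.*

*Proof.* By Elliott [E1], the $K_0$-group of the $C^*$-completion is $\mathbb Z^{2^{n-1}}$, and $\tau$ maps it onto the group generated by the Pfaffians. So $\tau$ is injective on $K_0$. By Rieffel [R, Theorem 7.1], projections satisfy cancellation when $\theta$ has an irrational entry. Thus $p$ is equivalent to $1_r$. By holomorphic functional calculus, the partial isometry can be chosen with entries in $\mathcal A$. ∎

## 3. Proof of Theorem A

Let $r$ be the rank. Identify $\mathcal A''$ with $M$ and put $N=(\mathcal A^o)'$. Because of $J$, the right $M$-dimension of $H$ is also $r$. So $N$ is a $\mathrm{II}_1$ factor with $[N:M]=r^2$, and $P=M'\cap N$ is finite-dimensional [Jo].

**The limit.** Let $\sigma_xf=U_x^*fU_x$ on $N$. By the first order condition,
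$$c(x)=U_x^*DU_x-D$$
lies in $N$. It is a self-adjoint cocycle. Let $\gamma$ be the linear extension of $E_Pc$.

If $x/R\to\xi$, Lemma 1 shows that $c(x)/R\to\gamma(\xi)$ boundedly in the $2$-norm, hence strongly. This proves the stated limit. Since $\operatorname{Dom}D$ is a core for $\gamma(\xi)$, we have strong resolvent convergence. Thus for bounded continuous $F$,
$$U_x^*F(D/R)U_x\to F(\gamma(\xi))\quad\text{strongly.}\tag{4}$$

**Ellipticity.** Let $\eta_1,\dots,\eta_d$ be the rows of $p$. The vectors $U_x\eta_i$ are the projections onto $H$ of an orthonormal basis of $(L^2)^d$. Put $\omega(f)=\sum_i\langle\eta_i,f\eta_i\rangle$. Take a continuous, compactly supported $F\ge0$ with $F=1$ on $[-1,1]$. Then
$$\operatorname{Tr}F(D/R)=\sum_x\omega\big(U_x^*F(D/R)U_x\big).$$
Write $x=\lfloor R\xi\rfloor$. By (4), Fatou's lemma and the dimension axiom,
$$\int_{\mathbb R^n}\omega\big(F(\gamma(\xi))\big)\,d\xi\le\liminf_{R\to\infty}R^{-n}\operatorname{Tr}F(D/R)<\infty.$$
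The functional $\omega$ is faithful on the finite-dimensional algebra $P$, because the $\eta_i$ generate $H$. Hence $\|F(\gamma(\xi))\|$ is integrable. If $\gamma(\xi_0)$ were singular for some $\xi_0\ne0$, this function would be at least $1$ on a tube of fixed radius around $\mathbb R\xi_0$. So $\gamma(\xi)$ is invertible for $\xi\ne0$.

**Clifford relations.** Take $F(t)=(1+|t|)^{-1}$ and fix $y\in\mathbb Z^n$. By regularity, $[|D|,c(y)]$ is bounded, so $\|[F(D/R),c(y)]\|=O(1/R)$. Conjugate by $U_x$ with $x=\lfloor R\xi\rfloor$, and let $f\in N$ be a weak limit point of $\sigma_xc(y)$ as $R\to\infty$. By (4), $f$ commutes with $F(\gamma(\xi))$. Hence so does $E_Pf=\gamma(y)$.

It follows that $\gamma(\xi)^2$ is central in the algebra generated by $\gamma(\mathbb R^n)$. Let the $z_i$ be the minimal central projections of that algebra. Then $\gamma(\xi)^2=\sum_iQ_i(\xi)z_i$, and each $Q_i$ is positive definite by ellipticity.

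**Rank.** Each simple summand of that algebra is a simple quotient of a complex Clifford algebra in dimension $n$, so it is $M_s(\mathbb C)$. Hence $P$ contains a unital copy $P_0$ of $M_s(\mathbb C)$, and
$$r^2=[N:M]=s^2\,[N:M\otimes P_0]\ge s^2.$$
Equality forces $N=M\otimes P_0$. Then $P=P_0$ and there is only one summand. ∎

## 4. Proof of Theorem C

Use the right trivialization to identify $\mathcal E$ with the columns $\mathcal A^r$. Put $N=M_r(M)$ and $B=M_r(\mathcal A)$, with normalized trace $\tau$ and with $\delta_j,\beta_t$ acting entrywise. The left action is a normal embedding $\phi:M\to N$ with $\phi(\mathcal A)\subset B$. Put
$$V_x=\phi(U_x),\qquad\sigma_xf=V_x^*fV_x.$$
The fixed algebra of $\sigma$ is $P$. We must prove that $P\subset B$.

Since $[N:\phi(M)]=r^2=\dim P$, we have $N=\phi(M)\otimes P$. Define $E_M:N\to M$ by $E_M(\phi(a)q)=\tau(q)a$ for $q\in P$. There is an orthogonal decomposition
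$$L^2(N)=\bigoplus_yV_yP,\qquad\sigma_x=e(-x\cdot\theta y)\ \text{ on }V_yP.\tag{5}$$
Also $E_P(B)=P$, because $B$ is dense in $L^2(N)$ and $P$ is finite-dimensional.

For $R\ge1$ we use, on $\mathcal A$ and on $B$, the submultiplicative norms
$$\|f\|_{k,R}=\sum_{|\alpha|\le k}\frac{R^{-|\alpha|}}{\alpha!}\,\|\delta^\alpha f\|.$$
Constants below may depend on the bimodule, on $k$ and on fixed elements of $B$. They never depend on the parameters $K,R,T,T_*,\kappa$.

Fix a real, even, smooth function $\chi$ supported in the unit ball of $\mathbb R^n$ and equal to $1$ near $0$. Put
$$\Pi_Ka=\sum_x\chi(x/K)a_xU_x=\int\hat\chi(t)\,\beta_{t/K}(a)\,dt.$$
The moments of $\hat\chi$ of positive order vanish, so Taylor's formula gives
$$\|\Pi_Ka\|\le C\|a\|,\qquad\|a-\Pi_Ka\|\le C_k(R/K)^k\|a\|_{k,R}.\tag{6}$$

### 4.1 The expectation preserves frequency scales

**Lemma 5.** *We have $E_M(B)\subset\mathcal A$, and $\|E_Mh\|_{k,R}\le C_k\|h\|_{k+1,R}$ for $h\in B$.*

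*Proof.* We first prove the same estimate for any unital $*$-homomorphism $\psi:\mathcal A\to B$. Such a map is contractive in operator norm, since $\mathcal A$ is closed under holomorphic functional calculus. Up to a phase, $\psi(U_x)$ is a product of $|x|_1$ unitaries from a fixed finite subset of $B$. The Leibniz rule therefore gives
$$\|\delta^\alpha\psi(U_x)\|\le C_\alpha(1+|x|)^{|\alpha|}.\tag{7}$$

Suppose that $a$ has Fourier support in $F_K=\{x\in\mathbb Z^n:|x|\le K\}$, where $K\geq1$. We use the usual factorization through Følner sets. Expanding $aU_x$ and averaging over $x\in F_K$ gives
$$\psi(a)=\frac1{|F_K|}\sum_{x\in F_K,\ y\in F_{2K}}\psi(U_y)\,\tau(U_y^*aU_x)\,\psi(U_x)^*.$$
This is a row, times a scalar matrix of norm at most $\|a\|$, times a column. Differentiate the row and the column, and use (7) and $|F_{2K}|\le C|F_K|$. We obtain
$$\|\delta^\alpha\psi(a)\|\le C_\alpha K^{|\alpha|}\|a\|.$$

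A general $a$ is the sum of $a^{(0)}=\Pi_Ra$ and $a^{(j)}=(\Pi_{2^jR}-\Pi_{2^{j-1}R})a$, $j\ge1$. By (6), $\|a^{(j)}\|\le C2^{-j(k+1)}\|a\|_{k+1,R}$. Hence
$$\|\psi(a)\|_{k,R}\le C\sum_j2^{jk}\|a^{(j)}\|\le C\|a\|_{k+1,R}.\tag{8}$$

Now let $W$ be the left trivialization, with values in rows. Then $W(a\xi b)=aW(\xi)\psi(b)$ for a unital $*$-homomorphism $\psi:\mathcal A\to B$. Let $\zeta_i$ be the standard columns, and put $w_i=W\zeta_i\in\mathcal A^r$. For $a\in\mathcal A$ and $h\in B$,
$$r\,\tau(\phi(a)h)=\sum_{i,j}\langle\zeta_i,\phi(a)\zeta_jh_{ji}\rangle=\sum_{i,j}\tau\big(a\,w_j\psi(h_{ji})w_i^*\big).$$
Thus $E_Mh=r^{-1}\sum_{i,j}w_j\psi(h_{ji})w_i^*$, and (8) finishes the proof. ∎

### 4.2 Sublinear growth

The maps $c_j(x)=V_x^*\delta_j(V_x)$ are self-adjoint cocycles with values in $B$. Put
$$\ell_j(x)=\tau(c_j(x)),\qquad b_j=c_j-\ell_j,\qquad\|b(x)\|=\max_j\|b_j(x)\|.$$
Each $\ell_j$ is additive and each $b_j$ is a cocycle.

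**Lemma 6.** *We have $E_Pb_j=0$, and $\|b(x)\|=o(|x|)$ in operator norm.*

*Proof.* Fix $j$ and $x$, and put $L=E_Pc_j(x)$. For integers $m\ge1$ let
$$u_m(t)=V_{mx}^*\,\beta_{te_j/m}(V_{mx}).$$
Then $u_m(0)=1$ and $u_m'=2\pi i\,u_m\,\beta_{te_j/m}(c_j(mx)/m)$. By Lemma 1, the last factor tends to $L$ in the $2$-norm, uniformly for bounded $t$. Differentiating $u_m(t)e^{-2\pi itL}$ shows that $u_m(t)\to e^{2\pi itL}$ in the $2$-norm.

For $q\in P$ put $q_m=\beta_{te_j/m}(q)$. Since $q$ commutes with $V_{mx}$, we have $u_mq_m=\sigma_{mx}(q_m)u_m$. Also
$$\|\sigma_{mx}(q_m)-q\|_2=\|q_m-q\|_2\to0.$$
So $e^{2\pi itL}$ commutes with $q$ for every $t$. Since $P$ is a factor, $L$ is scalar. This proves $E_Pb_j=0$.

Next let $f=f^*\in B$ with $E_Pf=0$. We claim that its averages over large cubes tend to $0$ in operator norm. Otherwise, averaging norming states and passing to a weak$^*$ limit gives a $\sigma$-invariant state $\omega$ on $N$ with $\omega(f)\ne0$. Invariance gives $\omega(V_y)=0$ for $y\ne0$, so $\omega\circ\phi=\tau$ on $\mathcal A$.

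The map $\phi E_M$ is the average of the conjugations by the $r^2$ clock-and-shift unitaries of $P$, one of which is $1$. This gives the Pimsner–Popa inequality [PP] $h^*h\le r^2\phi E_M(h^*h)$. For $h\in B$ we have $E_M(h^*h)\in\mathcal A$, and therefore
$$|\omega(h)|^2\le\omega(h^*h)\le r^2\|h\|_2^2.$$
Applying this to the cube averages of $f$ gives $\omega(f)=0$, a contradiction.

Apply the claim to the elements $b_j(e_i)$ and use (2). ∎

### 4.3 Estimates at one scale

Let $0<\kappa\le\frac12$ and $\kappa^2T\ge1$. Call $(T,\kappa)$ *admissible* if
$$\|b(y)\|\le\kappa^3T\quad\text{for }|y|\le\kappa^2T,\tag{9}$$
$$\rho(T)>\kappa^{1/2}T.\tag{10}$$
Define
$$\Sigma_Tf=\sum_xT^{-n}\hat\chi(x/T)\,\sigma_xf.$$
By Poisson summation, the weights sum to $1$, and $\Sigma_T$ annihilates $V_yP$ unless $\|\theta y\|_{\mathbb T}\le1/T$. In particular $E_P\Sigma_T=E_P$, and $\Sigma_Tf\to E_Pf$ in the $2$-norm as $T\to\infty$.

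Let $B_T$ be the set of elements of $B$ whose expansion (5) involves only $y$ with $\|\theta y\|_{\mathbb T}\le1/T$.

**Lemma 7.** *If $(T,\kappa)$ is admissible, then $\Sigma_T$ and $\Sigma_{2T}$ map $B$ into $B_T$, with norms at most $C_k$ for $\|\cdot\|_{k,\kappa T}$.*

*Proof.* Put $R=\kappa T$ and $v_x(t)=e(-t\cdot\ell(x))\,\beta_t(V_x)$. Then
$$\beta_t\sigma_xf=v_x(t)^*\beta_t(f)v_x(t).$$
Let $|y|\le\kappa^2T$. By (9), $\|\partial_jv_y(0)\|=2\pi\|b_j(y)\|\le2\pi\kappa^2R$. For $|\alpha|\ge2$, (7) gives
$$\|\partial^\alpha v_y(0)\|\le C(\kappa^2T)^{|\alpha|}\le C\kappa^2R^{|\alpha|}.$$

Any $x\in\mathbb Z^n$ is a sum of $m\le C\kappa^{-2}(1+|x|/T)$ such lattice vectors $y$. Up to a constant phase, $v_x$ is the product of the corresponding unitaries $v_y$. In the Leibniz expansion of $\partial^\alpha v_x(0)$, at most $C_\alpha m^i$ terms have exactly $i$ differentiated factors, and each such term has norm at most $C\kappa^{2i}R^{|\alpha|}$. Hence
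$$\|\partial^\alpha v_x(0)\|\le C_\alpha(1+|x|/T)^{|\alpha|}R^{|\alpha|}.$$
It follows that $\|\sigma_xf\|_{k,R}\le C_k(1+|x|/T)^k\|f\|_{k,R}$. Sum against the rapidly decreasing weights. ∎

The next lemma is the main step. Low-frequency elements of $B_T$ have almost scalar $M$-valued inner products. Since $N$ has rank $r^2$ over $M$, they span only $r^2$ complex dimensions up to a very small error, and $E_P$ detects all of those dimensions.

**Lemma 8.** *Let $k\ge1$. If $(T,\kappa)$ is admissible and $\kappa$ is sufficiently small in terms of $k$, then every $h\in B_T$ with $E_Ph=0$ satisfies*
$$\|h\|\le C_k\,\kappa^{k/2}\,\|h\|_{k+1,\kappa T}.$$

*Proof.* Put $R=\kappa T$ and $K=\kappa^{1/2}T$. For $g,g'\in B_T$, the Fourier support of $E_M(g^*g')$ lies in $\{y:\|\theta y\|_{\mathbb T}\le2/T\}$. By (10), $\Pi_KE_M(g^*g')=\tau(g^*g')$. So (6) and Lemma 5 give
$$\|E_M(g^*g')-\tau(g^*g')\|\le C\kappa^{k/2}\|g\|_{k+1,R}\,\|g'\|_{k+1,R}.\tag{11}$$

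Fix an orthonormal basis $q_1,\dots,q_{r^2}$ of $P$, and fix $f_i\in B$ with $E_Pf_i=q_i$. Put $g_i=\Sigma_Tf_i$. By Lemma 7,
$$g_i\in B_T,\qquad E_Pg_i=q_i,\qquad\|g_i\|_{k+1,R}\le C.$$
Consider the Gram matrices
$$G=\big(E_M(g_i^*g_j)\big)\in M_{r^2}(M),\qquad G_0=\big(\tau(g_i^*g_j)\big)\in M_{r^2}(\mathbb C).$$
Since $E_P$ is an orthogonal projection, $G_0\ge1$. By (11), $\|G-G_0\|\le C\kappa^{k/2}$. So $G\ge\frac12$ for small $\kappa$.

Write $g_j=\sum_iq_i\phi(X_{ij})$. Then $G=X^*X$. Thus $X$ is left invertible in the finite von Neumann algebra $M_{r^2}(M)$, and hence invertible. The $g_i$ therefore form a basis of $N$ as a right $\phi(M)$-module, and
$$h=\sum_ig_i\phi(a_i),\qquad(a_i)_i=G^{-1}\big(E_M(g_i^*h)\big)_i.$$

Normalize $\|h\|_{k+1,R}=1$, and define scalars by $(\lambda_i)_i=G_0^{-1}(\tau(g_i^*h))_i$. By (11), $\|a_i-\lambda_i\|\le C\kappa^{k/2}$. Hence
$$\Big\|h-\sum_i\lambda_ig_i\Big\|\le C\kappa^{k/2}.$$
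Applying $E_P$ gives $\|\sum_i\lambda_iq_i\|\le C\kappa^{k/2}$. So $|\lambda_i|\le C\kappa^{k/2}$ for every $i$, and the lemma follows. ∎

### 4.4 Iteration

Let $(T,\kappa)$ be admissible, with $\kappa$ small. Apply Lemma 8 with $k=6$ to $h=\Sigma_Tb_j(e_i)$. Lemmas 6 and 7 supply its hypotheses and give $\|h\|\le C\kappa^3$. Now apply (2) with the weights of $\Sigma_T$. We get a constant $C_1$ such that
$$\|b(x)\|\le C_1\big(\kappa^3|x|+T\big)\quad\text{for all }x.$$
Put $\kappa'=\kappa^2$ and $T'=\kappa^{-7}T$. For $|x|\le\kappa'^2T'$, the right side is at most $2C_1\kappa\cdot\kappa'^3T'$. So (9) holds for $(T',\kappa')$ as soon as $2C_1\kappa\le1$.

Fix $\kappa_0$ so small that this argument applies to all $\kappa\le\kappa_0$, and that $\kappa_0^{1/30}<c$, with $c$ as in (1). By recurrence and Lemma 6, we can then choose $T_*\ge1$ that satisfies (1) and
$$\sup_{|y|\le K}\|b(y)\|\le\kappa_0^2K\quad\text{for all }K\ge T_*.\tag{12}$$

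We claim that $(T_*\kappa^{-7},\kappa)$ is admissible for every $\kappa\le\kappa_0$. With $T=T_*\kappa^{-7}$, (1) gives
$$\rho(T)\ge c\,\kappa^{7/15}T>\kappa^{1/2}T,$$
which is (10). Condition (9) holds for $\kappa\in[\kappa_0^2,\kappa_0]$ by (12). It passes from $\kappa$ to $\kappa^2$ by the argument above. This proves the claim.

Finally fix $f\in B$ and put $h_T=(\Sigma_{2T}-\Sigma_T)f$. For large $T$, take $\kappa=(T_*/T)^{1/7}$. We have $h_T\in B_T$ and $E_Ph_T=0$. Lemmas 7 and 8, with $k$ arbitrary, show that $\|h_T\|$ decays faster than every power of $T$. Lemma 7 also gives $\|\delta^\alpha h_T\|=O(T^{|\alpha|})$. Since
$$\|\delta^\alpha h_T\|_2^2\le\|h_T\|_2\,\|\delta^{2\alpha}h_T\|_2,$$
every Sobolev norm of $h_T$ decays faster than every power of $T$.

Hence $\Sigma_{2^j}f$ converges in $B$ as $j\to\infty$. Its limit is $E_Pf$. Therefore $P=E_P(B)\subset B$. ∎

## 5. Bimodules of rank one

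In Sections 5 and 6, $\theta$ is generic.

If $g\in GL_n(\mathbb Z)$ and $g^{\mathsf T}\theta g-\theta$ is integral, then total irrationality forces $\Lambda^2g=1$. These matrices therefore form the group $\mathcal G=SL_2(\mathbb Z)$ when $n=2$, and $\mathcal G=\{\pm1\}$ when $n\ge3$. For $g\in\mathcal G$ and $t\in\mathbb R^n$, define an automorphism by
$$\psi_{g,t}(U_x)=e(t\cdot x)U_{gx}.$$
For an automorphism $\psi$, let $H_\psi$ denote $L^2$ with the bimodule structure $a\cdot\xi\cdot b=a\xi\psi(b)$.

For $n=2$ the next lemma is Elliott's theorem [E2]. See [CEGJ] for the related isomorphism theorem in higher dimensions.

**Lemma 9.** *Every $*$-automorphism $\psi$ of $\mathcal A$ equals $\operatorname{Ad}u\circ\psi_{g,t}$ for some unitary $u\in\mathcal A$ and some $g,t$.*

*Proof.* The map $\psi$ is isometric in operator norm, so it is continuous on $\mathcal A$ by the closed graph theorem. Lemma 2, applied to the cocycles $U_x^*\,\psi\delta_j\psi^{-1}(U_x)$, gives
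$$\psi\delta_j\psi^{-1}=\sum_iL_{ji}\delta_i+\operatorname{ad}h_j',$$
with $L$ real and $h_j'$ self-adjoint. The matrix $L$ is invertible, since no nonzero combination of the $\delta_j$ is bounded. Taking linear combinations, we get commuting derivations $\delta_j+\operatorname{ad}h_j$ with $h_j=h_j^*$.

The elements $\delta_ih_j-\delta_jh_i+[h_i,h_j]$ are then central and have trace zero, so they vanish. Thus the symmetric operators $\nabla_j=\delta_j+h_j$ on $\mathcal A\subset L^2$ commute. The operator $\sum_j\nabla_j^2$ is the flat Laplacian plus smooth terms of lower order. It has compact resolvent, and its eigenvectors lie in $\mathcal A$. Hence there is $0\ne u\in\mathcal A$ with $\nabla_ju=\lambda_ju$ and $\lambda_j\in\mathbb R$ for all $j$.

We have $\delta_j(u^*u)=-(\delta_ju)^*u+u^*\delta_ju=0$. After scaling, $u$ is therefore unitary, and $\delta_j+\operatorname{ad}h_j=\operatorname{Ad}u\circ\delta_j\circ\operatorname{Ad}u^*$. So $\operatorname{Ad}u^*\circ\psi$ normalizes the span of the $\delta_j$ and permutes their joint eigenspaces $\mathbb CU_x$. The permutation is given by some $g\in GL_n(\mathbb Z)$. The commutation relations give $g\in\mathcal G$, and the remaining phases form a character. ∎

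**Lemma 10.** *Suppose that $0\ne\zeta\in L^2$ and $\psi_{g,t}(b)\zeta=\zeta\psi_{g',t'}(b)$ for all $b\in\mathcal A$. Then $g=g'$ and $\zeta\in\mathbb CU_y$, where $y$ is the unique lattice point with $t'-t\equiv g^{\mathsf T}\theta y\pmod{\mathbb Z^n}$.*

*Proof.* Take $b=U_x$. The square-summable function $y\mapsto|\zeta_y|$ is invariant under translation by $(g-g')x$. So $g=g'$. Every $y$ in its support then satisfies the congruence, and nondegeneracy gives uniqueness. ∎

A bounded bimodule map $H_{\psi_{g,t}}\to H_{\psi_{g',t'}}$ sends $a$ to $a\zeta$, where $\zeta$ satisfies the relation in Lemma 10. It is therefore a scalar multiple of right multiplication by some $U_y$, and it preserves $\mathcal A$.

**Lemma 11.** *If $(H,\mathcal E)$ is free of rank one on both sides, it is unitarily isomorphic to some $(H_{\psi_{g,t}},\mathcal A)$.*

*Proof.* In the left trivialization, the right action is given by a unital $*$-endomorphism $\psi$ of $\mathcal A$. It is injective by simplicity. Freeness on the right gives $\eta\in\mathcal A$ with $\eta\psi(\mathcal A)=\mathcal A$. Then $\eta$ has a right inverse in $\mathcal A$, which is two-sided because $M$ is finite. So $\psi$ is onto. Apply Lemma 9, and remove the inner factor by right multiplication by $u$. ∎

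## 6. Proof of Theorem B

### 6.1 Every geometry of rank $s$ is a model

**The bimodule.** By Lemma 4 and the operator $J$, the pair $(H,\mathcal E)$ is free of rank $s$ on both sides. By Theorem A, $P\cong M_s(\mathbb C)$.

Suppose that a minimal projection $q\in P$ preserves $\mathcal E$. In either trivialization it is a projection in $M_s(\mathcal A)$ with $(\tau\otimes\operatorname{Tr})(q)=1$. By Lemmas 4 and 11, $(qH,q\mathcal E)\cong(H_{\psi_{g,t}},\mathcal A)$ for some $g,t$.

We claim that all of $P$ preserves $\mathcal E$. For $n\ge3$ this is Theorem C. For $n=2$, the minimal projections $(1\pm\Gamma)/2$ of $P$ preserve $\mathcal E$. The preceding paragraph and Lemma 10 then show that the off-diagonal elements of $P$ do too.

Using matrix units of $P$, we may now assume that
$$H=H_\psi\otimes S,\qquad\mathcal E=\mathcal A\otimes S,\qquad P=\operatorname{End}S,\qquad\psi=\psi_{g,t}.$$
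Theorem A gives $\gamma(\xi)^2=Q(\xi)$ on $S$. For even $n$, the grading lies in $P$ and anticommutes with $\gamma$.

**The operator $D$.** The operator $c(x)=U_x^*DU_x-D$ preserves $\mathcal E$ and commutes with the right action. So it lies in $\mathcal A\otimes\operatorname{End}S$. Lemma 2, applied entrywise, gives
$$c(x)=\gamma(x)+U_x^*hU_x-h,\qquad h=h^*\in\mathcal A\otimes\operatorname{End}S.$$
Thus $D-\gamma(\delta)-h$ commutes with every $U_x$ on $\mathcal E$. On finite Fourier sums it is therefore determined by its values on $1\otimes S$, and equals a matrix $h'$ of right multiplications by elements of $\mathcal A$. The operator $h'$ is bounded and symmetric, and finite Fourier sums form a core for $\gamma(\delta)$. Hence
$$D=\gamma(\delta)+h+h'.\tag{13}$$

**The real structure.** For $v\in S$ put $\zeta=J(1\otimes v)$. The relations $Ja=(a^*)^oJ$ and $Jb^o=b^*J$ give
$$J(a\otimes v)=\zeta\,\psi(a^*),\qquad b^*\zeta=\zeta\,\psi^2(b^*).$$
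By Lemma 10, $g^2=1$, so $g=\pm1$. The same lemma gives $m\in\mathbb Z^n$ and an antiunitary $\mathcal C'$ on $S$ such that
$$J(a\otimes v)=U_m\psi(a^*)\otimes\mathcal C'v.\tag{14}$$
In particular $J\delta J^{-1}=g(m-\delta)$. By (13), the operator $J\gamma(\delta)J^{-1}-\varepsilon'\gamma(\delta)$ is bounded. Hence
$$\mathcal C'\gamma(\xi)\mathcal C'^{-1}=-g\,\varepsilon'\gamma(\xi).$$

*Case $g=1$.* Then $\mathcal C'$ is a charge conjugation $\mathcal C$. Lemma 10 gives
$$2t=\theta m+l\quad\text{for some }l\in\mathbb Z^n.\tag{15}$$
Substituting in (14),
$$J(U_x\otimes v)=e\big(-t\cdot x+\tfrac12x\cdot\theta m\big)U_{m-x}\otimes\mathcal Cv=(-1)^{l\cdot x}U_{m-x}\otimes\mathcal Cv.$$
Therefore $J^2=(-1)^{l\cdot m}\varepsilon$, and $l\cdot m$ is even. This is type I.

*Case $g=-1$.* Then $\psi^2=\mathrm{id}$, so $m=0$. For a charge conjugation $\mathcal C$, the unitary $\mathcal C^{-1}\mathcal C'$ anticommutes with $\gamma$. This is impossible for odd $n$, where the product of the $\gamma$'s of an orthonormal basis is scalar. For even $n$, we can choose the phase of $\mathcal C$ so that $\mathcal C'=\mathcal C\Gamma$. Then $J^2=\varepsilon\varepsilon''$. So $\varepsilon''=1$, which means $4\mid n$. This is type II.

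**The potential.** In both cases $JD_0=\varepsilon'D_0J$. By (13), $D-D_0=h+h''$, where $h''$ is a self-adjoint matrix of smooth right multiplications. Conjugation by $J$ exchanges left and right multiplications. Put
$$\Phi=\tfrac12\big(h+\varepsilon'Jh''J^{-1}\big)\in\mathcal A\otimes\operatorname{End}S.$$
Since $J(D-D_0)J^{-1}=\varepsilon'(D-D_0)$, we get $D-D_0=\Phi+\varepsilon'J\Phi J^{-1}$. For even $n$, replace $\Phi$ by its odd part.

### 6.2 Every model satisfies the axioms

The real structure of a model has the form (14). Here $\psi=\psi_{1,(\theta m+l)/2}$ in type I, while $\psi=\psi_{-1,t}$ and $m=0$ in type II. So $b^o$ is right multiplication by $\psi(b)$. It commutes with $a$ and with $[D,a]=[D_0+\Phi,a]$. The signs follow from the computations above.

The operator $D^2$ equals $Q(\delta)$ plus terms of lower order whose coefficients are smooth left and right multiplications. So $\operatorname{Dom}D^k$ is the flat Sobolev space of order $k$. This gives dimension, finiteness and rank $s$. Commutation with $D^2$ raises the order of such differential operators by at most one. This gives regularity by the standard criterion [CM1, Appendix B].

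The standard flat triple, with $m=l=0$ and $\Phi=0$, satisfies Poincaré duality [CD]. A model differs from it by a bounded perturbation of $D$ and an automorphism of the right action. Both changes preserve invertibility of the intersection form.

For orientability, write $\pi_D(a_0\otimes\dots\otimes a_n)=a_0[D,a_1]\cdots[D,a_n]$. The standard Hochschild cycle $\mathbf c\in Z_n(\mathcal A,\mathcal A)$ of [GVF, Lemma 12.15], suitably normalized, has $\pi_{D_0}(\mathbf c)=\Gamma$. Here $\Gamma$ means $1$ if $n$ is odd.

Let $\Omega^k$ be the span of the operators $a_0[D,a_1]\cdots[D,a_k]$. Since $\mathcal A$ is simple with centre $\mathbb C$, the sub-bimodule $\Omega^1\subset\mathcal A\otimes\operatorname{End}S$ equals $\mathcal A\otimes Y$ for a subspace $Y\subset\operatorname{End}S$. The Fourier coefficients of $U_x^*[D,U_x]$ show that $Y$ contains every $\gamma(x)$ and every $\Phi_y$ with $y\ne0$.

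Thus $[D,\cdot\,]$ and $[D_0,\cdot\,]$ are cohomologous Hochschild $1$-cocycles with values in $\Omega^1$. Their $n$-th cup powers are cohomologous with values in $\Omega^n$. Pairing with the cycle $\mathbf c$ gives $\pi_D(\mathbf c)-\Gamma\in[\mathcal A,\Omega^n]$. Finally, the Hochschild boundary $\partial$ satisfies
$$\pi_D\,\partial(a_0\otimes\dots\otimes a_{n+1})=(-1)^n\big[a_0[D,a_1]\cdots[D,a_n],\,a_{n+1}\big].$$
So adding a suitable boundary to $\mathbf c$ gives a cycle with image $\Gamma$. This completes (a).

### 6.3 Equivalences

*(b)* A unitary intertwining the left actions and the real structures is a bimodule map. By Lemma 10, the two automorphisms $\psi_{g,t}$ have the same $g$, and the same $t$ modulo $\mathbb Z^n+\theta\mathbb Z^n$. The map $(m,l)\mapsto\theta m+l$ is injective on $\mathbb Z^{2n}$. By (15), labels of type I therefore agree modulo $2$.

Conversely, conjugate $J$ by right multiplication by $U_y$. Up to a phase, this changes the label $(m,l)$ to $(m+2y,l)$, and the label $t$ to $t-\theta y$. The formulas for $J$ depend only on $l$ mod $2$ and $t$ mod $\mathbb Z^n$. The choice of Clifford data and phase does not affect the spin structure, since two antiunitaries on $S$ with the same square $\pm1$ are unitarily conjugate.

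The number of $(m,l)\in\mathbb F_2^{2n}$ with $l\cdot m=0$ is
$$2^n+(2^n-1)2^{n-1}=2^{n-1}(2^n+1).$$

*(c)* An equivalence between models with the same label is a bimodule endomorphism of $H_\psi\otimes S$, so it equals $1\otimes w$. It intertwines the maps $\gamma$, because Theorem A recovers $\gamma$ from $D$. It then intertwines $D_0$ and $D-D_0$, as well as $\Gamma$ and $\mathcal C$. The converse is clear.

*(d)* By (b), a spin structure is determined by the class of $\psi$ modulo inner automorphisms. Composing the representation with an automorphism conjugates this class. By Lemma 9 it suffices to use
$$\psi_{g,u}\,\psi_{1,t}\,\psi_{g,u}^{-1}=\psi_{1,g^{-\mathsf T}t},\qquad\beta_u\,\psi_{-1,t}\,\beta_{-u}=\psi_{-1,t-2u}.$$
The second identity gives transitivity in type II. The first sends $(m,l)$ to $(gm,g^{-\mathsf T}l)$. For $n\ge3$ this is trivial modulo $2$. For $n=2$ the orbits are determined by which of $m,l$ vanish modulo $2$, and they have sizes $1,3,3,3$. ∎

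## 7. Proof of the Corollary

For $n=2$, the odd part of $\operatorname{End}S$ is spanned by the $\gamma(e_j)=U_{e_j}^*[D_0,U_{e_j}]$. So the allowed $\Phi$ are exactly the self-adjoint one-forms of $D_0$, and the models are exactly its inner fluctuations. Theorem B gives one implication.

Suppose that $\theta$ is not Diophantine. Choose positive integers $k_1<k_2<\cdots$ with $d_j:=\|k_j\theta_{12}\|_{\mathbb T}\le k_j^{-j}$. Put $U=U_{e_1}$, $V=U_{e_2}$ and
$$f=\sum_jd_j\,(U^{k_j}+U^{-k_j})\in\mathcal A.$$
The assignment $U\mapsto U$, $V\mapsto Ve^{if}$ defines an automorphism of the $C^*$-completion. It and its inverse preserve $\mathcal A$, by the Leibniz estimate (7). Compose the representation of the standard flat triple with this automorphism. The result satisfies all of Connes' axioms and has rank $2$.

Its cocycle satisfies, for integers $m\ge1$,
$$c(me_2)=m\gamma(e_2)+\gamma(e_1)\sum_{a=0}^{m-1}V^{-a}(i\delta_1f)V^a.$$
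The sum is $o(m)$ in the $2$-norm, since $\tau(\delta_1f)=0$. Its Fourier coefficient at $U^{k_j}$ has modulus
$$k_jd_j\,\frac{|e(mk_j\theta_{12})-1|}{|e(k_j\theta_{12})-1|},$$
whose supremum over $m$ is at least $k_j/\pi$. So $c(me_2)$ does not stay within bounded distance of any linear function of $m$.

In every model, $c(x)-\gamma(x)=U_x^*\Phi U_x-\Phi$ is uniformly bounded. Hence this geometry is not unitarily equivalent to a model. ∎
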